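\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Gabs}{\mathrm{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lifting}[theorem]{Lifting lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Metabelian covers with prescribed specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
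Let $G$ be a finite metabelian group and $k$ a field of characteristic $0$ and cohomological dimension at most $1$, such as $\Qab$ or the function field of a complex curve. We construct one regular Galois cover of a projective space, of group $G$, that has every $G$-extension of $k$ among its specializations. The Beckmann--Black conjecture follows for these groups and fields, with any finite number of prescribed fibers. We also show that $G$ is a quotient of a finite solvable group for which Noether's problem has a positive answer over $\Qab$. Both results rest on a {\it lifting lemma}, which carries the solvability of embedding problems with abelian kernel through a cyclic extension.
\end{abstract}

\maketitle

\section{Presentation}

\subsection{The question}
D\`ebes and Legrand \cite{DL} fix a cover over a field $k$ and ask which \'etale algebras occur as its fibers. Their twisting lemma converts this into the existence of rational points. Over a PAC field these points always exist, so any regular Galois cover of group $G$ has all $G$-extensions as specializations. Over other fields one can only hope to {\it choose} the cover well. For a finite group $G$ and a field $k$ of characteristic $0$, there are three classical requirements, each implying the next.

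\smallskip
\noindent (Noe) {\it The field $k(x_g: g\in G)^G$ is purely transcendental over $k$.}

\smallskip
\noindent (Par) {\it Some regular Galois cover of some $\Pp^N_k$, of group $G$, has every homomorphism $\Gabs_k\to G$ as a specialization.}

\smallskip
\noindent (BB) {\it Every Galois extension of $k$ of group $G$ is a specialization of some regular Galois cover of $\Pp^1_k$ of group $G$.}

\smallskip
The Beckmann--Black conjecture predicts that (BB) always holds. It is known for all groups over PAC fields \cite{De} and, more generally, over ample fields \cite{CT}, \cite{MB}. Over other fields it is known for particular groups, among them abelian and symmetric groups \cite{Be}, \cite{De}, alternating groups \cite{Me}, and some dihedral groups and semidirect products \cite{Bl}. Legrand \cite{Le} treats a version for embedding problems with abelian kernel. Alternating groups are now known to satisfy (Noe) \cite{An}, and abelian-by-cyclic groups satisfy (Par) when $k$ contains enough roots of unity \cite{Ka}.

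Metabelian groups already show the difficulties. Saltman's counterexamples to (Noe) over $\Cc$ are metabelian, and they have no generic polynomial \cite{Sa2}. Moreover the standard construction of solvable covers, by split extensions with abelian kernel and by quotients, misses some metabelian groups of order $64$ \cite{Den}. We prove that every metabelian group satisfies (Par) and (BB) over fields of cohomological dimension at most $1$, and is a quotient of a group satisfying (Noe) over $\Qab$.

\subsection{The lifting lemma}
Call a Galois extension $L/K$ {\it $m$-liftable} if every embedding problem over $L/K$ with abelian kernel killed by $m$ has a solution, possibly not surjective. To reach metabelian groups we need liftable abelian extensions of rational function fields, and we build them one cyclic layer at a time.

Liftability is certified by finitely many elements of $L^\times$ (\S\ref{ss:liftable}). The {\it general form} of the lifting lemma says that if these elements are norms from a cyclic extension $L'/L$ of degree $n$, with $L'/K$ Galois, then $mn$-liftability of $L/K$ gives $m$-liftability of $L'/K$. The {\it split form} says that the norm condition holds when the new layer is a corestriction from a large enough field. Corestrictions come in rational families. In cohomological dimension $1$ every class is a corestriction, so these families miss no specialization.

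The choice of each layer is modeled on the choice of auxiliary primes in the Scholz--Reichardt method \cite[Ch.~2]{Se3}. Norm conditions of this kind solve the embedding problems attached to certain Massey products in \cite{Sh} and \cite{MT}. Our families of corestrictions are a form of the wreath product construction of \cite{Sa1}. The link between cohomological dimension and rational families of classes in abelian Galois cohomology is also known; see \cite{DC}.

\subsection{Applications}
Let $G$ be a finite metabelian group. The statements in \S\ref{s:appl} cover a somewhat larger class of groups.

\subsubsection{} {\it Over a field of cohomological dimension at most $1$}, (Par) holds, and any finitely many $G$-extensions are specializations of one regular cover of $\Pp^1$ of group $G$ (theorem \ref{th:par} and corollary \ref{co:BB}). This applies to $\Qab$, which is not known to be ample, and to function fields of complex curves, which are not ample. As in \cite{DL}, we allow covers with a prescribed constant extension.

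\subsubsection{} {\it Over a number field}, the statement about finitely many extensions holds after adjoining roots of unity of order a power of $|G|$ (corollary \ref{co:nf}).

\subsubsection{} {\it Over $\Qab$}, the group $G$ is a quotient of a finite solvable group that satisfies (Noe) and whose order has the same prime divisors as $|G|$ (theorem \ref{th:noe}). So Saltman's obstruction, like any other obstruction to Noether's problem for $G$, can be removed by enlarging the group.

\subsubsection{} {\it Over a Hilbertian field containing $\Qab$}, one can find a $G$-extension with prescribed cyclic completions at any finite set of absolute values (corollary \ref{co:grunwald}).

\medskip
These results fall short of the Beckmann--Black conjecture. We do not obtain (BB) for metabelian groups over $\Qq$ itself, and we do not reach all solvable groups. Remark \ref{re:limit} indicates where the method stops.

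\section{Basics}

All fields have characteristic $0$, and homomorphisms and cocycles are continuous. The absolute Galois group of $K$ is $\Gabs_K$.

\subsection{Galois cohomology}\label{ss:coh}
We use the following standard facts; see \cite[Ch.~I and VI]{NSW} and \cite[Ch.~XIV]{Se1}. Let $L/K$ be a finite extension.

\smallskip
\noindent (C1) Let $j:M\to M'$ be a $\Gabs_L$-map from a $\Gabs_L$-module to a $\Gabs_K$-module. Under Shapiro's isomorphism $H^1(K,\Ind M)\simeq H^1(L,M)$, the adjoint map $\Ind M\to M'$ induces $\cor_{L/K}\circ\, j_*$. The same holds for any open subgroup of a profinite group.

\smallskip
\noindent (C2) If $A$ is a finite $\Gabs_K$-module and $\cd_p(K)\le 1$ for all primes $p$ dividing $|A|$, then $\cor_{L/K}:H^1(L,A)\to H^1(K,A)$ is onto. Indeed $H^2$ vanishes on the kernel of the surjection $\Ind A\to A$.

\smallskip
\noindent (C3) We have $H^1(L,\mu_m)=L^\times/L^{\times m}$, and corestriction corresponds to the norm. We have $H^2(L,\mu_m)=\Br(L)[m]$, and the $n$-th power map $\mu_{mn}\to\mu_m$ induces multiplication by $n$ in $\Br(L)$.

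\smallskip
\noindent (C4) Let $L'/L$ be the cyclic extension defined by an epimorphism $z:\Gabs_L\to\Zz/n$. An element $w\in L^\times$, of class $(w)\in H^1(L,\mu_n)$, is a norm from $L'$ if and only if $z\cup (w)=0$.

\subsection{Embedding problems, covers and specializations}\label{ss:covers}
An {\it embedding problem} over $k$ is an epimorphism of finite groups $\alpha:G\to\Delta=\Gal(F/k)$. Denote its kernel by $\overline G$. A {\it solution} is a homomorphism $\varphi:\Gabs_k\to G$, not necessarily onto, such that $\alpha\circ\varphi$ is the restriction map.

Let $U$ be a non-empty open subset of $\Aa^N_k$, with $N\geq 0$. A {\it regular solution} on $U$ is a homomorphism $\phi:\pi_1(U)\to G$ such that $\alpha\circ\phi$ is the natural map and $\phi(\pi_1(U_{\overline k}))=\overline G$. It is then onto. In the language of \cite{DL}, it represents a Galois cover of $\Pp^N_k$ of group $G$, geometric monodromy group $\overline G$ and constant extension $F/k$. For $F=k$ this is a regular Galois cover of group $G$.

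A point $t\in U(k)$ gives a section $\mathsf s_t:\Gabs_k\to\pi_1(U)$, unique up to conjugation by $\pi_1(U_{\overline k})$. A solution $\varphi$ is the {\it specialization} of $\phi$ at $t$ if it is $\overline G$-conjugate to $\phi\circ\mathsf s_t$. The section can then be chosen so that $\varphi=\phi\circ \mathsf s_t$. We call a regular solution {\it parametric} if every solution is its specialization at a Zariski-dense set of points of $U(k)$. Shrinking $U$ does not affect this property.

\subsection{Admissible groups}\label{ss:adm}
An epimorphism $G\to\Delta$ is {\it admissible} if it factors into epimorphisms
\begin{equation}\label{eq:chain}
G\longrightarrow Q_r\longrightarrow Q_{r-1}\longrightarrow\cdots\longrightarrow Q_0=\Delta,
\end{equation}
where the first map has abelian kernel $A$, and $Q_i=C_i\rtimes Q_{i-1}$ with $C_i$ cyclic. The first map need not split. With $n_i=|C_i|$, we put
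\begin{equation}\label{eq:levels}
m_r=\exp(A),\qquad m_{i-1}=m_i\,n_i\quad(1\le i\le r).
\end{equation}
A group $G$ is {\it admissible} if $G\to 1$ is. Metabelian groups are admissible: take for $A$ the derived subgroup and write $G/A$ as a product of cyclic groups.

\section{The lifting lemma}

\subsection{Liftable extensions}\label{ss:liftable}
Let $Q$ be a finite group and $m\ge1$. Put $\Lambda=\Zz/m$ and denote the augmentation ideal of $\Lambda[Q]$ by $I_{Q,m}$. Let $a_{Q,m}\in H^1(Q,I_{Q,m})$ be the class of the cocycle $q\mapsto q-1$. Define $\Sigma$ by the exact sequence
\begin{equation}\label{eq:sigma}
0\to\Sigma\to\Ind_1^Q I_{Q,m}\to I_{Q,m}\to0,
\end{equation}
and let $\upsilon_{Q,m}\in H^2(Q,\Sigma)$ be the coboundary of $a_{Q,m}$.

\begin{lemma}\label{le:crit}
Let $\rho:\Pi\to Q$ be an epimorphism from a profinite group, with kernel $R$. The following are equivalent:

\smallskip
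\noindent {\rm (i)} $\rho$ lifts to every extension of $Q$ by a finite abelian group killed by $m$,

\noindent {\rm (ii)} $\rho^*\upsilon_{Q,m}=0$,

\noindent {\rm (iii)} $\rho^*a_{Q,m}=\cor(w)$ for some $w\in H^1(R,I_{Q,m})=\Hom(R,I_{Q,m})$.
\end{lemma}

\begin{proof}
Condition (i) says that $\rho^*$ vanishes on $H^2(Q,M)=\Ext^2_{\Lambda[Q]}(\Lambda,M)$ for every finite $\Lambda[Q]$-module $M$. As $I_{Q,m}$ is free over $\Lambda$, the sequence
$$\Ind_1^Q I_{Q,m}\to\Lambda[Q]\to\Lambda\to0$$
begins a free resolution of $\Lambda$. So every class in $H^2(Q,M)$ is the image of $\upsilon_{Q,m}$ under some $Q$-map $\Sigma\to M$. This gives (i) $\Leftrightarrow$ (ii). The cohomology sequence of \eqref{eq:sigma} and (C1) give (ii) $\Leftrightarrow$ (iii).
\end{proof}

A Galois extension $L/K$ of group $Q$ is {\it $m$-liftable} if $\rho:\Gabs_K\to Q$ satisfies these conditions. We write $a_{L/K,m}$ for $\rho^*a_{Q,m}$. A finite Galois extension $\Omega/K$ containing $L$ is a {\it witness of level $m$} if $w$ in (iii) can be chosen trivial on $\Gabs_\Omega$. Every $m$-liftable extension has a witness. If $K'/K$ is linearly disjoint from $\Omega/K$, then restriction to $K'$ commutes with corestriction from $L$, so $\Omega K'$ is a witness of level $m$ for $LK'/K'$.

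\subsection{The general form}

\subsubsection{Statement}
Let $K\subset L\subset L'$ be fields, with $L/K$ and $L'/K$ finite Galois of groups $Q$ and $Q'$. Assume that $C=\Gal(L'/L)$ is cyclic, of order $n$.

\begin{lifting}[general form]\label{le:lift}
Assume that $\mu_{mn}\subset L$ and that
$$a_{L/K,mn}=\cor_{L'/K}(w')\quad\hbox{for some } w'\in H^1(L',I_{Q,mn}).$$
Then $L'/K$ is $m$-liftable.
\end{lifting}

The hypothesis concerns the class attached to $L/K$, and the conclusion concerns the class attached to $L'/K$. The proof shows that the only obstruction to passing from one to the other is a Brauer class of $L$ killed by $n$. It disappears when the level drops from $mn$ to $m$.

\subsubsection{Proof of the lifting lemma \ref{le:lift}}
Put $m'=mn$. The kernel of $(\Zz/m')[Q']\to(\Zz/m')[Q]$ is the left ideal generated by $I_{C,m'}$, whence an exact sequence of $Q'$-modules
\begin{equation}\label{eq:aug}
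0\to\Ind_C^{Q'}I_{C,m'}\to I_{Q',m'}\to I_{Q,m'}\to0.
\end{equation}
The first map is adjoint to the inclusion $j:I_{C,m'}\to I_{Q',m'}$. The sequence splits as a sequence of abelian groups, and $\Gabs_{L'}$ acts trivially on it. So $w'$ lifts to some $\widetilde w\in H^1(L',I_{Q',m'})$.

The classes $a_{L'/K,m'}$ and $\cor_{L'/K}(\widetilde w)$ both have image $a_{L/K,m'}$ in $H^1(K,I_{Q,m'})$. By \eqref{eq:aug} and (C1), there is $b\in H^1(L,I_{C,m'})$ with
\begin{equation}\label{eq:decomp}
a_{L'/K,m'}=\cor_{L'/K}(\widetilde w)+\cor_{L/K}(j_*b).
\end{equation}

We claim that the reduction $\overline b\in H^1(L,I_{C,m})$ is a corestriction from $L'$. Let $\tau$ generate $C$. For $d=m'$ and $d=m$ we have exact sequences, compatible with reduction,
\begin{equation}\label{eq:cyc}
0\to\Zz/d\to(\Zz/d)[C]\xrightarrow{\ \tau-1\ } I_{C,d}\to0,
\end{equation}
where the first map sends $1$ to the sum of the elements of $C$. The coboundary $\delta b\in H^2(L,\Zz/m')$ vanishes in $H^2(L,(\Zz/m')[C])$. Applying the augmentation gives $n\,\delta b=0$.

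Choose a primitive $m'$-th root of unity $\zeta\in L$. Use $\zeta$ and $\zeta^n$ to identify the $\Gabs_L$-modules $\Zz/m'$ and $\Zz/m$ with $\mu_{m'}$ and $\mu_m$. Reduction modulo $m$ becomes the $n$-th power map. By (C3), we get $\delta\overline b=n\,\delta b=0$ in $\Br(L)$, and so $\delta\overline b=0$ in $H^2(L,\Zz/m)$. Thus $\overline b$ comes from $H^1(L,(\Zz/m)[C])$, and the claim follows from (C1).

Reducing \eqref{eq:decomp} modulo $m$ now shows that $a_{L'/K,m}$ is a corestriction from $L'$. Lemma \ref{le:crit} ends the proof. \qed

\subsection{The split form}

\subsubsection{Statement}
Let $L/K$ be a Galois extension given by an epimorphism $\rho:\Gabs_K\to Q$, and let $C$ be a $Q$-module that is cyclic of order $n$ as a group. A cocycle $z:\Gabs_K\to C$ defines a homomorphism $(z,\rho):\Gabs_K\to C\rtimes Q$.

\begin{lifting}[split form]\label{le:split}
Assume that $\mu_{mn}\subset L$ and that $\Omega$ is a witness of level $mn$ for $L/K$. Assume that the class of $z$ lies in $\cor_{\Omega/K}H^1(\Omega,C)$ and that $(z,\rho)$ is onto. Then the extension $L'/K$ defined by $(z,\rho)$ is $m$-liftable.
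\end{lifting}

\begin{remark}\label{re:limit}
The general form does not require $Q'\to Q$ to split. In the non-split case, however, the lifts of $\rho$ to $Q'$ have no distinguished origin from which to twist by a corestriction, and we do not know how to choose a lift that meets the hypothesis. This is why only the last extension in the construction of $G$ is allowed to be non-split.
\end{remark}

\subsubsection{Proof of the lifting lemma \ref{le:split}}
Write $a_{L/K,mn}=\cor_{L/K}(w)$ with $w$ trivial on $\Gabs_\Omega$. As a $\Gabs_L$-module, $I_{Q,mn}$ is a direct sum of copies of $\mu_{mn}$. So $w$ is given by finitely many elements $w_l\in L^\times$, each of which is an $mn$-th power in $\Omega$.

The extension $L'/L$ is defined by the restriction $z_L:\Gabs_L\to C\simeq\Zz/n$ of $z$, which is onto. Since $\Omega/K$ is Galois and contains $L$, the double coset formula gives $z_L=\cor_{\Omega/L}(u)$ for some $u\in H^1(\Omega,\Zz/n)$. By the projection formula,
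$$z_L\cup(w_l)=\cor_{\Omega/L}\bigl(u\cup(w_l)_\Omega\bigr)=0\quad\hbox{in } H^2(L,\mu_n).$$
By (C4), each $w_l$ is a norm from $L'$. By (C3), $w=\cor_{L'/L}(w')$ for some $w'\in H^1(L',I_{Q,mn})$. Hence $a_{L/K,mn}=\cor_{L'/K}(w')$, and lemma \ref{le:lift} applies. \qed

\section{Applications}\label{s:appl}

\subsection{Fields of cohomological dimension at most $1$}

\begin{theorem}\label{th:par}
Let $\alpha:G\to\Gal(F/k)$ be an admissible embedding problem with kernel $\overline G$. Assume that $\cd_p(k)\le1$ for every prime $p$ dividing $|\overline G|$. Then $\alpha$ has a parametric regular solution.
\end{theorem}

For $F=k$ this is (Par) for all admissible groups, and in particular for all metabelian groups. The conclusion is that of \cite[corollary 4.1]{DL}, which holds for every cover over a PAC field. Here it holds for one cover, under a much weaker assumption on $k$.

The next lemma supplies each layer of the construction.

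\begin{lemma}\label{le:twist}
Let $G\to\Delta$ be an embedding problem over $k$, and let $A$ be an abelian normal subgroup of $G$, of exponent $e$, contained in the kernel. Assume that $\cd_p(k)\le1$ for all $p\mid e$. Let $\psi:\pi_1(U)\to G$ be a homomorphism whose reduction $\overline\psi$ is a parametric regular solution of $G/A\to\Delta$. Let $\Omega$ be a finite Galois extension of $K=k(U)$ that contains $\mu_e$ and the extension defined by $\overline\psi$.

Then there are a non-empty open subset $U'$ of some $U\times\Aa^D$ and a cocycle $z:\pi_1(U')\to A$ such that

\smallskip
\noindent {\rm (a)} over $K'=k(U')$, the class of $z$ is a corestriction from $\Omega K'$,

\noindent {\rm (b)} $z\psi:\pi_1(U')\to G$ is a parametric regular solution of $G\to\Delta$.
\end{lemma}

Here fundamental groups act on $A$ through $\overline\psi$, and the pullback of $\psi$ to $U'$ is still denoted by $\psi$.

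\begin{proof}
Shrink $U$ so that it is affine, its normalization $W$ in $\Omega$ is \'etale over $U$, and $\mathcal O(W)$ has a basis $\omega_1,\ldots,\omega_d$ over $\mathcal O(U)$. Write $A=\bigoplus_{i=1}^s\langle a_i\rangle$. Take coordinates $T_{il}$ on $\Aa^{sd}$ and put
$$\theta_i=T_{i1}\omega_1+\cdots+T_{id}\omega_d\qquad(1\le i\le s).$$
Let $U'\subset U\times\Aa^{sd}$ be the locus where the norms of the $\theta_i$ do not vanish, and let $W'=W\times_UU'$. The $\theta_i$ are units on $W'$, and $A$ and $\mu_e$ are constant on $W'$. Fix an isomorphism $\mu_e\simeq\Zz/e$ over $W$. The Kummer classes of the $\theta_i$ then define
$$u=\sum_{i=1}^s(\theta_i)\otimes a_i\in H^1(W',A).$$
Let $z$ be a cocycle representing $\cor_{W'/U'}(u)$. Then (a) holds, and $\phi=z\psi$ is a homomorphism lifting $\overline\psi$.

\smallskip
\noindent{\it Regularity.} The geometric generic fiber of $U'\to U$ is a torus. Its coordinates are the $sd$ linear forms $\iota(\theta_i)$, where $\iota$ runs over the $K$-embeddings $\Omega\to\overline K$. On the fundamental group of this torus, $\psi$ is trivial and $z$ is the sum of the conjugates of $u$, one for each $\iota$. Let $\iota_0$ be the inclusion. An inertia generator along $\iota_0(\theta_i)=0$ is sent by $z$ to a generator of $\langle a_i\rangle$. So $\phi(\pi_1(U'_{\overline k}))$ contains $A$. As $\pi_1(U'_{\overline k})\to\pi_1(U_{\overline k})$ is onto and $\overline\psi$ is a regular solution, so is $\phi$.

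\smallskip
\noindent{\it Specializations.} Let $\varphi:\Gabs_k\to G$ be a solution. For $t$ in a Zariski-dense subset of $U(k)$, we can choose $\mathsf s_t$ so that $\varphi$ and $\psi\circ\mathsf s_t$ agree modulo $A$. Fix such a point $t$. Then $\varphi=c\cdot(\psi\circ\mathsf s_t)$ for a cocycle $c:\Gabs_k\to A$.

Let $B$ be the \'etale $k$-algebra of the fiber $W_t$. The $k$-points of $U'$ above $t$ are the tuples $\beta=(\beta_1,\ldots,\beta_s)\in(B^\times)^s$. Corestriction commutes with base change, so the class of $z$ specializes at $(t,\beta)$ to
$$\cor_{B/k}\Bigl(\sum_i(\beta_i)\otimes a_i\Bigr)\in H^1(k,A).$$
By Kummer theory the inner sum runs over all of $H^1(B,A)$, and $\cor_{B/k}$ is onto by (C2). Hence some $\beta$ gives the class of $c$. Multiplying the $\beta_i$ by $e$-th powers, we obtain a Zariski-dense set of such $\beta$ in the fiber. For each of them, choose $\mathsf s_{(t,\beta)}$ above $\mathsf s_t$. Then $\phi\circ\mathsf s_{(t,\beta)}$ is $A$-conjugate to $\varphi$. The points $(t,\beta)$ obtained in this way are Zariski-dense in $U'$.
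\end{proof}

\begin{proof}[Proof of theorem \ref{th:par}]
Use the notation of \eqref{eq:chain} and \eqref{eq:levels}. We may assume that $\mu_{m_0}\subset F$. Indeed, pulling back \eqref{eq:chain} along $\Gal(F(\mu_{m_0})/k)\to\Gal(F/k)$ preserves the kernels, the splittings and the set of solutions. A parametric regular solution of the new problem projects to one of $\alpha$.

For $i=0,\ldots,r$ we construct a parametric regular solution $\phi_i:\pi_1(U_i)\to Q_i$ such that the corresponding extension $L_i$ of $K_i=k(U_i)$ is $m_i$-liftable. Note that $L_i\supset F\supset\mu_{m_0}$.

For $i=0$, take $U_0=\Aa^0$ and $L_0=F$. Every prime divisor of $m_0$ divides $|\overline G|$, so $H^2(k,M)=0$ for each finite module $M$ killed by $m_0$. Thus $F/k$ is $m_0$-liftable.

Suppose that $\phi_{i-1}$ is constructed. Let $\Omega$ be a witness of level $m_{i-1}=m_in_i$ for $L_{i-1}/K_{i-1}$, and let $\psi$ be the composite of $\phi_{i-1}$ with the splitting $Q_{i-1}\to Q_i$. Lemma \ref{le:twist}, applied to the subgroup $C_i$ of $Q_i$, gives a parametric regular solution $\phi_i=(z,\phi_{i-1})$ on some $U_i$, where the class of $z$ is a corestriction from $\Omega K_i$. The extension $K_i/K_{i-1}$ is purely transcendental, so $\Omega K_i$ is a witness of level $m_in_i$ for $L_{i-1}K_i/K_i$. Being a regular solution, $\phi_i$ is onto. By the lifting lemma \ref{le:split}, $L_i/K_i$ is $m_i$-liftable.

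Finally $L_r/K_r$ is $\exp(A)$-liftable, so $\Gabs_{K_r}\to Q_r$ lifts to $G$. After shrinking $U_r$, the lift factors through a homomorphism $\psi:\pi_1(U_r)\to G$. Lemma \ref{le:twist}, applied to $A$ with $\Omega=L_r$, gives the required solution.
\end{proof}

\begin{corollary}\label{co:BB}
Under the assumptions of theorem \ref{th:par}, let $\varphi_1,\ldots,\varphi_h$ be solutions of $\alpha$, with $h\geq 1$. There is a regular solution on an open subset of $\Aa^1_k$ containing $1,\ldots,h$, whose specialization at $l$ is $\varphi_l$ for each $l$. In particular {\rm (BB)} holds for every finite metabelian group over every field of characteristic $0$ and cohomological dimension at most $1$.
\end{corollary}

Even over ample fields, one cannot always prescribe two fibers; see the appendix of \cite{CT}. The passage from $\Aa^N$ to $\Aa^1$ below is a standard argument (compare \cite{Ko}).

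\begin{proof}
Let $\phi$ be a parametric regular solution on $U\subset\Aa^N$, specializing to $\varphi_l$ at $t_l\in U(k)$. Choose a polynomial map $g:\Aa^1\to\Aa^N$ over $k$ with $g(l)=t_l$ for each $l$. Put
$$P(T)=(T-1)\cdots(T-h),\qquad g_y(T)=g(T)+P(T)\,y\quad(y\in\Aa^N).$$
Let $X\to U_{\overline k}$ be the connected \'etale cover of group $\overline G$ defined by $\phi$. Let $Y$ be its pullback under $(T,y)\mapsto g_y(T)$. It is \'etale over an open subset of $\Aa^1\times\Aa^N$. Its dense open subset $\{P\ne0\}$ is isomorphic to $(\Aa^1\setminus\{1,\ldots,h\})\times X$, so $Y$ is irreducible.

The projection of $Y$ to the $y$-space is smooth. It has a section, given by $T=1$ and a point of $X$ above $t_1$. Its generic fiber is therefore geometrically irreducible, and so are its fibers over a non-empty open subset. Pick $y\in k^N$ in that subset. The pullback of $\phi$ under $g_y$ is a regular solution with the required specializations.
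\end{proof}

\begin{remark}
If $\cd(k)\le1$, then $\Gabs_k$ is projective \cite[I, \S 5.9]{Se2}, so homomorphisms from $\Gabs_k$ lift along all epimorphisms of finite groups. For $F=k$, both results therefore pass to quotients of admissible groups. These include all extensions of a metacyclic group by an abelian group, since a metacyclic group is a quotient of a semidirect product of two cyclic groups.
\end{remark}

\subsection{Number fields}

\begin{corollary}\label{co:nf}
Let $k$ be a number field, $G$ an admissible group, and $\varphi_1,\ldots,\varphi_h:\Gabs_k\to G$ homomorphisms. For some power $n$ of $|G|$, there is a regular Galois cover of $\Pp^1$ over $k(\mu_n)$, of group $G$, that has the restrictions of $\varphi_1,\ldots,\varphi_h$ to $\Gabs_{k(\mu_n)}$ among its specializations.
\end{corollary}

It is easy to get such a cover over some finite extension of $k$. The point is that a cyclotomic extension suffices.

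\begin{proof}
Let $k_\infty$ be the union of the fields $k(\mu_n)$, with $n$ a power of $|G|$. For each prime $p$ dividing $|G|$, the local degrees of $k_\infty/k$ at finite places are divisible by $p^\infty$. If $|G|$ is even, $k_\infty$ is totally imaginary. Hence $\cd_p(k_\infty)\le1$ \cite[II, \S3.3]{Se2}. Apply corollary \ref{co:BB} over $k_\infty$. The cover, the action of $G$, and the isomorphisms between its fibers and the $h$ given $G$-torsors are all defined over a finite subextension of $k_\infty/k$.
\end{proof}

\subsection{Noether's problem}
In this subsection $k=\Qab$.

\begin{theorem}\label{th:noe}
Let $G$ be an admissible group, for example a finite metabelian group. There is a finite solvable group $\Gamma$ with quotient $G$, such that $|\Gamma|$ and $|G|$ have the same prime divisors and $k(x_\gamma:\gamma\in\Gamma)^\Gamma$ is purely transcendental over $k$.
\end{theorem}

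A {\it rational pair} $(\Gamma,V)$ consists of a finite group and a faithful linear representation over $k$, with $k(V)^\Gamma$ purely transcendental over $k$. We use two known results. In both, $V$ is a faithful representation of a finite group $\Gamma$.

\smallskip
\noindent{\it The no-name lemma.} For any representation $V'$ of $\Gamma$, the extension $k(V\oplus V')^\Gamma/k(V)^\Gamma$ is purely transcendental of degree $\dim V'$. This is a form of Hilbert's theorem 90.

\smallskip
\noindent{\it The theorem of Merkurjev and Scavia} \cite[theorem 1.3 and proposition 2.1]{MS}. For any finite $\Gamma$-module $M$, the kernel of the inflation $H^2(\Gamma,M)\to H^2(k(V)^\Gamma,M)$ is generated by the classes $\cor_H^\Gamma(x\cup\chi)$, where $H$ is a subgroup of $\Gamma$, $x\in M^H$ and $\chi\in H^2(H,\Zz)$.

\smallskip
We fix an isomorphism between $\Qq/\Zz$ and the roots of unity of $k$, so that $H^2(H,\Zz)=\Hom(H,k^\times)$.

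\begin{lemma}\label{le:kummer}
Let $(\Gamma,V)$ be a rational pair and let $e\ge1$.

\smallskip
\noindent{\rm (a)} For $s\ge1$, the group $(\Zz/e)[\Gamma]^s\rtimes\Gamma$ belongs to a rational pair of dimension $\dim V+s|\Gamma|$.

\noindent{\rm (b)} Let $M$ be a finite $\Gamma$-module killed by $e$, and let $c\in H^2(\Gamma,M)$ vanish in $H^2(k(V)^\Gamma,M)$. There are a rational pair $(\Gamma^+,V^+)$ and an epimorphism $\Gamma^+\to\Gamma$, with abelian kernel killed by $e$, such that $c$ vanishes in $H^2(\Gamma^+,M)$.
\end{lemma}

\begin{proof}
Let $\mathcal M_d$ be the group of $d\times d$ monomial matrices whose non-zero entries are roots of unity. Raising all entries to the power $e$ is an epimorphism $\mathcal M_d\to\mathcal M_d$ with kernel $\mu_e^d$. Given a homomorphism $\lambda:\Gamma\to\mathcal M_d$, let $\Gamma^+\to\Gamma$ be the pullback of this epimorphism. The group $\Gamma^+$ acts faithfully on $V^+=V\oplus k^d$.

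The fixed field of $\mu_e^d$ in $k(V^+)$ is $k(V)(y_1^e,\ldots,y_d^e)$, where the $y_l$ are the coordinates on $k^d$. The group $\Gamma$ acts linearly on the $y_l^e$. By the no-name lemma, $k(V^+)^{\Gamma^+}$ is purely transcendental over $k(V)^\Gamma$, so $(\Gamma^+,V^+)$ is a rational pair.

For (a), let $\lambda$ be the sum of $s$ copies of the regular permutation representation.

For (b), write $c=\sum_l\cor_{H_l}^\Gamma(x_l\cup\chi_l)$ and take $\lambda=\bigoplus_l\Ind_{H_l}^\Gamma\chi_l$. The preimage $H_l^+$ of $H_l$ in $\Gamma^+$ stabilizes a coordinate line of $k^d$, and acts on it by a character whose $e$-th power is $\chi_l$. So $\chi_l$ becomes divisible by $e$ in $H^2(H_l^+,\Zz)$. As $ex_l=0$, the class $x_l\cup\chi_l$ vanishes on $H_l^+$. Inflation commutes with corestriction, so $c$ vanishes on $\Gamma^+$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:noe}]
We may assume that $G\ne1$. Use \eqref{eq:chain} and \eqref{eq:levels} with $\Delta=1$. For $i=0,\ldots,r$ we construct a rational pair $(\Gamma_i,V_i)$ and an epimorphism $\Gamma_i\to Q_i$ satisfying the conditions of lemma \ref{le:crit} for $m=m_i$. We start with $\Gamma_0=1$ and $V_0=0$.

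Suppose that $\Gamma_{i-1}$ is constructed. Let $(\Gamma',V')$ be the rational pair given by lemma \ref{le:kummer}\,(a), with
$$\Gamma'=B\rtimes\Gamma_{i-1},\qquad B=(\Zz/n_i)[\Gamma_{i-1}].$$
Put $K=k(V')^{\Gamma'}$ and $\Omega=k(V')^B$. Then $\Gal(\Omega/K)=\Gamma_{i-1}$. Let $L/K$ be the subextension of group $Q_{i-1}$. Condition (iii) of lemma \ref{le:crit} for $\Gamma_{i-1}\to Q_{i-1}$, inflated to $\Gabs_K$, says that $\Omega$ is a witness of level $m_in_i$ for $L/K$.

Sending $1\in B$ to a generator of $C_i$ defines a surjective $\Gamma_{i-1}$-map $B\to C_i$, hence an epimorphism $\Gamma'\to C_i\rtimes Q_{i-1}=Q_i$. The $C_i$-component of the composite $\Gabs_K\to Q_i$ is the image of a cocycle with values in $B$. By (C1), its class is a corestriction from $\Omega$. The lifting lemma \ref{le:split} shows that $\upsilon_{Q_i,m_i}$ vanishes on $\Gabs_K$. Applying lemma \ref{le:kummer}\,(b) to its pullback to $\Gamma'$, with $e=m_i$, we obtain $(\Gamma_i,V_i)$.

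By lemma \ref{le:crit}, the epimorphism $\Gamma_r\to Q_r$ lifts to a homomorphism $f:\Gamma_r\to G$. Then $(a,\gamma)\mapsto af(\gamma)$ is an epimorphism $A\rtimes\Gamma_r\to G$. For $s$ large, $A$ is a quotient of the module $(\Zz/|G|)[\Gamma_r]^s$. So $G$ is a quotient of
$$\Gamma=(\Zz/|G|)[\Gamma_r]^s\rtimes\Gamma_r,$$
which belongs to a rational pair $(\Gamma,V)$ by lemma \ref{le:kummer}\,(a). This group was built by successive abelian extensions involving only prime divisors of $|G|$.

It remains to pass to the regular representation. The dimension of $V$ grows linearly in $s$ and $|\Gamma|$ grows exponentially, so we may assume that $2\dim V\le|\Gamma|$. Let $W$ be the sum of the distinct irreducible constituents of $V$. It is faithful, it embeds in the regular representation, and $|\Gamma|-\dim W\ge\dim V$. By the no-name lemma, $k(x_\gamma:\gamma\in\Gamma)^\Gamma$ is obtained from $k(W)^\Gamma$ by adjoining $|\Gamma|-\dim W$ indeterminates. It is therefore isomorphic to a purely transcendental extension of $k(W\oplus V)^\Gamma$. The latter field is purely transcendental over $k(V)^\Gamma$, hence over $k$.
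\end{proof}

\subsection{Hilbertian fields}

\begin{corollary}\label{co:grunwald}
Let $k$ be a Hilbertian field containing $\Qab$, let $G$ be an admissible group, and let $S$ be a finite set of pairwise inequivalent non-trivial absolute values of $k$. For each $v\in S$, let $\varphi_v:\Gabs_{k_v}\to G$ be a homomorphism with cyclic image. There is an epimorphism $\Gabs_k\to G$ whose restriction to $\Gabs_{k_v}$ is conjugate to $\varphi_v$ for each $v\in S$.
\end{corollary}

In contrast with the Hilbert--Grunwald statements for number fields discussed in \cite{DL}, no absolute value is excluded and the local extensions may be ramified. The deduction from theorem \ref{th:noe} follows Saltman \cite[\S5]{Sa1}.

\begin{proof}
Take $\Gamma\to G$ as in theorem \ref{th:noe}, and let $V$ be the regular representation of $\Gamma$ over $k$. The cover $V\to V/\Gamma$ is \'etale over a non-empty open subset $U$ that is isomorphic to an open subset of some $\Aa^N_k$.

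The image of $\varphi_v$ is the image of a cyclic subgroup of $\Gamma$. Since $k_v$ contains all roots of unity, Kummer theory lifts $\varphi_v$ to some $\widetilde\varphi_v:\Gabs_{k_v}\to\Gamma$. By Hilbert's theorem 90, the twist of $V$ by $\widetilde\varphi_v$ is an affine space over $k_v$. Its $k_v$-points above $U$ map onto a non-empty $v$-adically open subset of $U(k_v)$. By the twisting lemma \cite[lemma 3.2\,(a)]{DL}, the cover specializes to $\widetilde\varphi_v$ at each point of this subset.

Hilbert subsets of $k^N$ are dense in $\prod_{v\in S}k_v^N$ \cite[lemma 3.4]{Ge}. So some $t\in U(k)$ lies in all these open subsets and gives a surjective specialization $\Gabs_k\to\Gamma$. Its composite with $\Gamma\to G$ is the required epimorphism.
\end{proof}

\end{document}
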